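\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\db}{\overline{\partial}}
\newcommand{\Dom}{\operatorname{Dom}}

\begin{document}

\title[Changing the metric in the $\overline{\partial}$-Neumann problem]{A note on changing the metric in the $\overline{\partial}$-Neumann problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Since the work of Kohn and Nirenberg \cite{KN}, compactness of the $\db$-Neumann operator $N_q$ has been one of the principal ways to obtain regularity up to the boundary. An account of the theory can be found in \cite{Straube}. The operator is defined in terms of a metric, and the metric enters even the boundary condition. The main theorem of \c{C}elik and Straube \cite[Theorem 1]{CS} is that compactness nevertheless does not depend on this choice. Their theorem holds on every bounded pseudoconvex domain, and it allows unrelated metrics at the different form levels. The purpose of this note is to give a simpler proof, in the same generality.

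The proof in \cite{CS} expresses $N_q$, in each metric, through the canonical solution operators at levels $q$ and $q+1$, and then compares these operators by means of projections. This approach is developed further in \cite{OR} and is applied to the complex Green operator in \cite{WYZ}. There are parallel results outside complex analysis. Br\"uning and Lesch \cite[Section 2]{BL} show that discreteness of the spectrum is preserved by isomorphisms of Hilbert complexes; see also \cite[Lemmas 2.3 and 2.8]{PS}. Closest to our argument is that of Bauer, Pauly, and Schomburg \cite[Theorem 6.1]{BPS}. They prove that the Maxwell compactness property is independent of the coefficients by applying a Helmholtz decomposition to a bounded sequence and extracting subsequences.

These arguments decompose the problem and treat the pieces separately. We observe instead that a single invertible operator on $L^2$ carries the domain of one Dirichlet form onto the domain of the other. One application of the Riesz representation theorem produces this operator, and exchanging the two metrics produces its inverse. The two inclusions into $L^2$ are therefore equivalent, and the theorem follows. We need no solution operators, no Hodge decomposition, no $\db$-Neumann operator at another level, and no subsequences.

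After proving the main theorem, we give two further uses of the same operator. It yields the invariance of subelliptic estimates \cite[Theorem 2]{CS}, with regularity theory needed only for the Euclidean metric. It also shows that the compactness multipliers of \cite{CS} are the same for all metrics.

\section{Comparison of Two Metrics}

Let $\Omega\subset\mathbb{C}^n$ be a bounded pseudoconvex domain, and fix $q$ with $1\le q\le n$. Write $L^2_k$ for the space of square-integrable $(0,k)$-forms, with $L^2_{n+1}=\{0\}$. A \emph{metric} $G$ is a choice, for each $k$, of an inner product
\[
(u,v)_G=\int_\Omega\langle T_ku,v\rangle\,dV,\qquad u,v\in L^2_k,
\]
where $T_k$ is a smooth function on $\overline\Omega$ whose values are positive definite Hermitian matrices. No relation among the $T_k$ is assumed. For the Euclidean metric, $T_k=I$, we omit the label $G$. All metrics give equivalent norms.

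The operator $\db$, taken in the sense of distributions, is closed and densely defined, and it does not depend on $G$. Its Hilbert space adjoint $\db^*_G$ does. On $D_G=\Dom(\db)\cap\Dom(\db^*_G)\subset L^2_q$ we have the Dirichlet form
\[
Q_G(u,v)=(\db u,\db v)_G+(\db^*_Gu,\db^*_Gv)_G,\qquad Q_G(u)=Q_G(u,u).
\]
The $\db$-Neumann operator $N_q^G$ is the inverse of the selfadjoint operator associated with $Q_G$. That is, $N_q^Gf$ is the element of $D_G$ that satisfies
\begin{equation}\label{N}
Q_G(N_q^Gf,u)=(f,u)_G\qquad\text{for all }u\in D_G .
\end{equation}
Its existence will come out of the proof below. The only fact from complex analysis used there is H\"ormander's estimate in the Euclidean metric (\cite{Hormander}, \cite[Chapter 2]{Straube}):
\begin{equation}\label{basic}
\|v\|^2\lesssim Q(v),\qquad v\in D .
\end{equation}

\begin{lemma}\label{transfer}
For any two metrics $G$ and $H$, there is a bounded operator $S$ on $L^2_q$, with bounded inverse, such that $S(D_G)=D_H$ and $Q_H(Su)\approx Q_G(u)$ for $u\in D_G$.
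\end{lemma}

\begin{proof}
Let $Z$ be the closed subspace of $\db$-closed forms in $L^2_q$. Given $u\in L^2_q$, we look for $v$ with
\begin{equation}\label{S}
v-u\in Z,\qquad (v,z)_H=(u,z)_G\quad\text{for all }z\in Z .
\end{equation}
This asks that $v-u$ represent, in the Hilbert space $(Z,(\cdot,\cdot)_H)$, the functional $z\mapsto(u,z)_G-(u,z)_H$. By the Riesz theorem there is exactly one solution $v=Su$, and $S$ is linear and bounded. Exchanging $(u,G)$ with $(v,H)$ leaves \eqref{S} unchanged. Hence the same construction, with the metrics exchanged, gives a bounded inverse of $S$.

Now let $u\in D_G$. The first condition in \eqref{S} gives $v\in\Dom(\db)$ and $\db v=\db u$. For a $(0,q-1)$-form $a\in\Dom(\db)$, the second condition, with $z=\db a$, gives
\[
|(v,\db a)_H|=|(u,\db a)_G|=|(\db^*_Gu,a)_G|\lesssim\|\db^*_Gu\|_G\,\|a\|_H .
\]
So $v\in\Dom(\db^*_H)$ and $\|\db^*_Hv\|_H\lesssim\|\db^*_Gu\|_G$. Thus $S(D_G)\subset D_H$ and $Q_H(Su)\lesssim Q_G(u)$. By symmetry, the corresponding statements hold for $S^{-1}$.
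\end{proof}

\begin{theorem}\label{main}
On a bounded pseudoconvex domain in $\mathbb{C}^n$, for every metric $G$ and every $q$ with $1\le q\le n$, compactness of $N_q^G$ is equivalent to compactness of $N_q$.
\end{theorem}

\begin{proof}
Take $H$ to be Euclidean in Lemma \ref{transfer}. By \eqref{basic}, $(D,Q)$ is a Hilbert space with bounded inclusion $j:D\to L^2_q$. By the lemma, $S$ is an isomorphism of $(D_G,Q_G)$ onto it, and the inclusion of $D_G$ into $L^2_q$ is
\[
j_G=S^{-1}j\,S .
\]
So $j_G$ is bounded, and it is compact exactly when $j$ is. Equation \eqref{N} says that $N_q^G=j_Gj_G^*$, with the adjoint taken with respect to $Q_G$ and $(\cdot,\cdot)_G$. Likewise $N_q=jj^*$. Since a bounded Hilbert space operator $A$ is compact if and only if $AA^*$ is, the theorem follows.
\end{proof}

\emph{Remark 1}: Only the equivalence of the norms and the identity $\db^2=0$ entered Lemma \ref{transfer}. It is therefore valid for any Hilbert complex, without a closed range hypothesis. In particular, Theorem \ref{main} holds when the $T_k$ are merely measurable, bounded, and uniformly positive definite. In the compact case, the identity $j_G=S^{-1}jS$ also shows that the $m$-th eigenvalues of $N_q^G$ and $N_q$ are comparable, uniformly in $m$; compare \cite{BL}.

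\emph{Remark 2}: Let $H$ be Euclidean, let $P$ be the Euclidean orthogonal projection onto $Z$, and put $T=T_q$. Then \eqref{S} says that $v-u\in Z$ and $v-Tu\in Z^\perp$, so
\begin{equation}\label{formula}
S=(I-P)+PT=I+P(T-I).
\end{equation}
Operators of this shape are familiar from the theory of composite media \cite{Milton}, and the comparison of weighted with unweighted projections is a standard device in the $\db$-Neumann problem \cite{BS}. What we add is the observation that $S$ identifies the two form domains.

\bigskip

The proof of the main theorem is complete, and we turn to subellipticity. Until the end of this section, $\Omega$ has smooth boundary and $S$ is the operator \eqref{formula}. Let $W^s$ be the Sobolev space of $(0,q)$-forms of order $s$, with norm $\|\cdot\|_s$. A subelliptic estimate of order $\varepsilon>0$ for $G$ is the inequality $\|u\|_\varepsilon^2\lesssim Q_G(u)$, $u\in D_G$.

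We use one known regularity result for the Euclidean metric: \emph{if $N_q$ is compact, then $P$ is bounded on $W^k$ for every integer $k\ge0$}. Indeed, compactness makes $N_q$ bounded on these spaces (\cite{KN}, \cite[Chapter 4]{Straube}), and this property passes to $P$ by \cite{BS}. The a priori estimate below follows the scheme of \cite{KN}.

\begin{theorem}\label{sub}
Let $\Omega$ be smooth, bounded, and pseudoconvex, and let $\varepsilon>0$. A subelliptic estimate of order $\varepsilon$ on $(0,q)$-forms holds for $G$ if and only if it holds for the Euclidean metric.
\end{theorem}

\begin{proof}
For $\varepsilon>1$ both estimates fail, as one sees from the forms $e^{i\lambda x_1}u_0$, with $u_0\ne0$ a test form and $\lambda\to\infty$. Let $\varepsilon\le1$. Either estimate implies that $N_q$ is compact, by Rellich's lemma and Theorem \ref{main}. In view of Lemma \ref{transfer} and interpolation, it then suffices to show that $S$ is an isomorphism of $W^1$. By the result just quoted, $S$ is bounded on $W^1$ and preserves forms smooth on $\overline\Omega$. We claim that
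\begin{equation}\label{apriori}
\|u\|_1\lesssim\|Su\|_1 .
\end{equation}
By density, we may assume that $u$ is smooth on $\overline\Omega$. Put $v=Su$, $w=u-v\in Z$, and $r=Tu-v\in Z^\perp$. Since $Z^\perp\subset\ker\db^*$, we have $\db w=0$ and $\vartheta r=0$, where $\vartheta$ is the formal adjoint of $\db$. Also $\|u\|\lesssim\|v\|$.

We first reduce to tangential derivatives. Choose a smooth defining function $\rho$ with $|\nabla\rho|=1$ on $b\Omega$. In real coordinates, set $\nu=\sum_k\rho_{x_k}\partial_{x_k}$ and $X_k=\partial_{x_k}-\rho_{x_k}\nu$. These fields act coefficientwise, and the $X_k$ are tangent to $b\Omega$. For a $(0,1)$-covector $\xi$, let $\iota_\xi$ be the pointwise adjoint of $\xi\wedge\cdot$, and write $\iota=\iota_{\db\rho}$. Suppose $\xi\ne0$, $\xi\wedge a=0$, and $\iota_\xi Ta=0$. Then $a=\xi\wedge b$ for some $b$, so $\langle Ta,a\rangle=\langle\iota_\xi Ta,b\rangle=0$ and $a=0$. By homogeneity and compactness,
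\[
|\xi|\,|a|\lesssim|\xi\wedge a|+|\iota_\xi Ta|
\]
uniformly on $\overline\Omega$. Apply this with $\xi=\db\rho$ and $a=\nu u$. Modulo terms in $u$ and the $X_ku$, we have $\db\rho\wedge\nu u=\db u=\db v$ and $-\iota T\nu u=\vartheta Tu=\vartheta v$. Therefore
\begin{equation}\label{normal}
\|u\|_1\lesssim\sum_k\|X_ku\|+\|v\|_1 .
\end{equation}

Now fix $X=X_k$. A smooth form $f$ is in $\Dom(\db^*)$ exactly when $\iota f=0$ on $b\Omega$. Let $\iota'$ be the contraction obtained by applying $X$ to the coefficients of $\iota$, and set $Yf=Xf+4\,\db\rho\wedge\iota'f$. If $\iota f=0$ on $b\Omega$, then on $b\Omega$ we have $\iota Xf=-\iota'f$ and $\iota\iota'f=-\iota'\iota f=0$. As $|\db\rho|^2=1/4$ there, $\iota Yf=0$. In particular, $Yr\in\Dom(\db^*)$. From \eqref{formula},
\begin{equation}\label{comm}
SYu=Yv+h+P[T,Y]u,\qquad\text{where }h=(I-P)Yw+PYr .
\end{equation}
The commutator $[T,Y]$ has order zero. The form $h$ lies in $D$, and
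\[
\db h=\db Yw=(\db Y-X\db)w,\qquad \db^*h=\vartheta Yr=(\vartheta Y-X\vartheta)r .
\]
The operators in parentheses have order at most one, so $Q(h)\lesssim\|u\|_1^2$. As $j$ is compact, $u\mapsto h$ extends to a compact map $W^1\to L^2_q$. A bounded sequence in $W^1$ that tends to zero in $L^2_q$ is weakly null in $W^1$, so this compactness gives
\[
\|h\|\le\eta\|u\|_1+C_\eta\|u\|\qquad\text{for every }\eta>0 .
\]
Since $S$ is invertible on $L^2_q$, \eqref{comm} yields
\[
\|Xu\|\lesssim\|SYu\|+\|u\|\lesssim\eta\|u\|_1+(1+C_\eta)\|v\|_1 .
\]
Inserting this into \eqref{normal} and taking $\eta$ small proves \eqref{apriori}.

Finally, \eqref{apriori} applies to each weight $(1-t)I+tT$, $0\le t\le1$. The corresponding operators $I+tP(T-I)$ form a norm continuous path from $I$ to $S$ on $W^1$. Each is bounded below, and the bound is uniform because $[0,1]$ is compact. By the method of continuity, $S$ is an isomorphism of $W^1$.
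\end{proof}

\section{Compactness Multipliers}

We drop the smoothness assumption on $b\Omega$. Following \cite{CS}, call $f\in C(\overline\Omega)$ a \emph{compactness multiplier} for $G$ if $u\mapsto fu$ is a compact map $D_G\to L^2_q$. The common zero set of the multipliers is empty exactly when $N_q^G$ is compact. For the Euclidean metric, this set is determined in \cite[Theorems 3 and 4]{CS} for convex domains and for a class of Hartogs domains in $\mathbb{C}^2$. We do not reprove those results, but the following localization of Theorem \ref{main} shows that they hold for every metric.

\begin{theorem}
On a bounded pseudoconvex domain, any two metrics $G$ and $H$ have the same compactness multipliers on $(0,q)$-forms.
\end{theorem}

\begin{proof}
First let $\varphi\in C^\infty(\mathbb{C}^n)$ be real valued and a multiplier for $H$. By the Leibniz rule, multiplication by $\varphi$ is bounded on $D_G$. If $u_m\to0$ weakly in $D_G$, then $v_m=S(\varphi u_m)\to0$ weakly in $D_H$, and so $\|\varphi v_m\|\to0$. Use \eqref{S} for the pair $\varphi u_m$, $v_m$, with $z=\varphi u_m-v_m$. This gives
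\[
\|\varphi u_m\|_G^2+\|v_m\|_H^2=(\varphi v_m,u_m)_H+(u_m,\varphi v_m)_G\longrightarrow0 .
\]
Thus $\varphi$ is a multiplier for $G$.

Now let $f$ be any multiplier for $H$, and let $\delta>0$. Choose a smooth $\varphi$ with $0\le\varphi\le1$ that vanishes where $|f|\le\delta$ and equals one where $|f|\ge2\delta$. Then $\varphi$ is $f$ times a bounded function, so it is a multiplier for $H$, and hence for $G$. Consequently $f\varphi$ is a multiplier for $G$. Since $\sup|f-f\varphi|\le2\delta$, multiplication by $f$ is a norm limit of compact maps $D_G\to L^2_q$, and so is compact. Exchanging $G$ and $H$ completes the proof.
\end{proof}

\end{document}
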